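\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathcal M}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\lie}{\mathcal L}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\half}{\tfrac12}

\title{\sc exact ricci solitons\\ associated to a ricci flow}
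\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=6pt

\begin{abstract}
The canonical shrinking soliton of a Ricci flow is a metric on space-time which solves the soliton equation up to errors of order $\frac1N$. For every complete flow of bounded curvature on a bounded time interval, we construct an exact gradient shrinking soliton on the whole space-time, with the same potential, which differs from the canonical one by $O(\frac1N)$. This rate is optimal unless the canonical soliton is already exact. The same proof gives exact steady and expanding solitons, and perturbs Perelman's almost Ricci-flat space to a Ricci-flat one.
\end{abstract}

\section{Introduction}

The Ricci flow $\partial_tg=-2\Ric(g)$ of Hamilton \cite{H1} is a parabolic equation, but much of its theory resembles the elliptic geometry of a single space of higher dimension. An early instance is the interpretation by Chow and Chu \cite{CC} of Hamilton's Harnack quantity \cite{H2} as a space-time curvature. Consider a reverse Ricci flow, $\partial_\tau g=2\Ric(g)$, on a manifold $\m^n$ for $\tau\in(a,b)\subset(0,\infty)$. Let $R$ be its scalar curvature and put $\hat\m=\m\times(a,b)$. Perelman \cite[\S6]{P} observed that the metric
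\begin{equation}\label{perelman}
g+\Big(\frac N{2\tau}+R\Big)d\tau^2+\tau g_{\mathbb S^N}
\end{equation}
on $\hat\m\times\mathbb S^N$, where the sphere has curvature $\frac1{2N}$, has Ricci curvature of order $\frac1N$. He was led by this to the reduced volume.

Guided by optimal transportation, Cabezas-Rivas and Topping \cite{CT1} found the \emph{canonical shrinking soliton}
\begin{equation}\label{ghat}
\hat g=\frac g\tau+\Big(\frac N{2\tau^3}+\frac R\tau-\frac n{2\tau^2}\Big)d\tau^2
\end{equation}
on $\hat\m$ itself. Their main theorem says that $N\big[\Ric(\hat g)+\Hess_{\hat g}(\frac N{2\tau})-\half\hat g\big]$ is locally bounded independently of $N$. They also gave a steady version, and in \cite{CT2} an expanding version, with the error bound extended to all derivatives. Later uses of these spaces, such as \cite{CH,BR}, work with the approximate metrics and let $N\to\infty$. Emparan and Suzuki \cite{ES} obtain Ricci flows from the Einstein equations by formal expansion in large dimension. We know of no earlier result which removes the error for a general flow. That is the purpose of this paper.

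\begin{thm}\label{main}
Let $g(\tau)$, $\tau\in(a,b)$, be a complete reverse Ricci flow on a connected manifold $\m^n$, with $0\le a<b<\infty$ and $|\Rm|\le K$. There are $N_0$ and $C$, depending only on $n,K,a,b$, such that for every $N\ge N_0$ there is a smooth metric $\hat g_N$ on $\hat\m$ satisfying
\begin{equation}\label{soliton}
\Ric(\hat g_N)+\Hess_{\hat g_N}\Big(\frac N{2\tau}\Big)=\frac12\hat g_N
\end{equation}
exactly, and with the following properties.
\begin{enumerate}
\item[(i)] $|\hat g_N-\hat g|_{\hat g}\le C/N$ throughout $\hat\m$.
\item[(ii)] For every compact $J\subset(a,b)$ and every $l$, the tensor $N(\hat g_N-\hat g)$ is bounded in $C^l(\m\times J)$, independently of $N$, with respect to the fixed metric $g(\tau)+d\tau^2$.
\end{enumerate}
\end{thm}

No injectivity radius bound is required, and the flow need not extend smoothly to its initial time $\tau=b$. Since $\hat g_{\tau\tau}$ has size $N$, part (ii) identifies all three of its terms. When $a=0$, part (i) shows that the soliton is complete at its end $\tau\downarrow0$. The rate cannot be improved.

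\begin{thm}\label{sharp}
Let $g(\tau)$ be any reverse Ricci flow, $O\subset\m$ an open set and $I\subset(a,b)$ an open interval. Suppose that along some sequence $N\to\infty$ there are solutions $\hat g_N$ of \eqref{soliton} on $O\times I$ with $N(\hat g_N-\hat g)\to0$ locally in $C^2$. Then $\Ric(g)=g/2\tau$ on $O\times I$, and $\hat g$ itself solves \eqref{soliton} there.
\end{thm}

If we give up the rate, then the flow may be singular at either end of its time interval.

\begin{cor}\label{singular}
Let $g(\tau)$, $\tau\in(a,b)\subset(0,\infty)$, be a complete reverse Ricci flow whose curvature is bounded on each compact time interval. If $b<\infty$, then for large $N$ there are solutions $\hat g_N$ of \eqref{soliton} on $\hat\m$ with $\hat g_N-\hat g\to0$ smoothly locally. If $b=\infty$, the same holds on $\m\times(a,b_N)$ for some $b_N\to\infty$.
\end{cor}

The other three constructions can also be made exact.

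\begin{thm}\label{others}
In the setting of Theorem \ref{main}, suppose that $a>0$ and $n\ge2$. For every large integer $N$, each of the following problems has a solution $G_N$ on $\hat\m$ such that (i) and (ii) hold with $G_N,\hat G$ in place of $\hat g_N,\hat g$.
\begin{enumerate}
\item[(a)] $G_N+\tau g_{\mathbb S^N}$ is Ricci-flat. Here $\hat G=g+(\frac N{2\tau}+R)d\tau^2$, as in \eqref{perelman}.
\item[(b)] $\Ric(G_N)+\Hess_{G_N}(-N\tau)=0$. Here $\hat G=g+(N+R)d\tau^2$.
\item[(c)] $\Ric(G_N)+\Hess_{G_N}(-\frac N{2\sigma})=-\half G_N$. Here $\sigma=a+b-\tau$ is a forward time and $\hat G=\frac g\sigma+(\frac N{2\sigma^3}+\frac R\sigma+\frac n{2\sigma^2})d\sigma^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
In general $\hat g_N$ is not part of a complete soliton. Its scalar curvature is $\tau R+O(\frac1N)$, which can be negative, whereas complete shrinkers have nonnegative scalar curvature \cite{Chen,Zh}. Unlike the pointwise computation of \cite{CT1}, our argument needs the flow to be complete. We do not know whether one can take $b_N=\infty$ in Corollary \ref{singular}.
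\end{rmk}

The theorems are a Ricci flow counterpart of Ilmanen's elliptic regularisation of mean curvature flow by translators \cite{I}. We solve a singularly perturbed elliptic boundary value problem, in the gauge of DeTurck \cite{DeT}. As in Anderson's work on Einstein metrics \cite{An}, the boundary conditions have to force the gauge field to vanish. At the initial time we impose this directly, together with Dirichlet data for the induced metric and a weighted volume density. These conditions form a triangular hierarchy, a device used in relativity \cite{KW}; see \cite{AA} for related volume conditions. At the final time the same choice degenerates as $N\to\infty$, so there we make the boundary umbilic and use the Codazzi equation instead.

Section \ref{calc} sets up the problem, and Section \ref{gauge} shows that its small solutions are solitons. Sections \ref{linear} and \ref{construct} solve it, and Section \ref{rate} proves Theorem \ref{sharp}.

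\section{The calculations}\label{calc}

We treat the four constructions together. Let $T=b-a$ and let $t\in[0,T]$ be forward time, so that $\tau=b-t$ and $\sigma=a+t$. Until the end of the proof of Proposition \ref{exact}, we assume that $n\ge2$ and that $g(t)$ is smooth and complete on $[0,T]$, with
\begin{equation}\label{H}
|\nabla^j\Rm|\le K_j\,(t+\tfrac1N)^{-j/2}\qquad(j\ge0).
\end{equation}
A small time shift will later arrange this. Constants $C$ may depend on $n,a,b$ and the $K_j$, but not on $N$, which is always large. We put $\kappa=N^{-1/2}$.

The data of the four cases are as follows, with $\beta>0$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cccccccc}
&\omega&f_0&\beta^2&\lambda&\mu&\Lambda(f)&z&R^*\\ \hline
\text{shrinking}&\tau&\frac N{2\tau}&\frac N{2\tau^2}&\frac12&0&f-\frac12&1-\frac\tau N&R-\frac n{2\tau}\\
\text{steady}&1&-N\tau&N&0&0&N&1&R\\
\text{expanding}&\sigma&-\frac N{2\sigma}&\frac N{2\sigma^2}&-\frac12&0&\frac12-f&1+\frac\sigma N&R+\frac n{2\sigma}\\
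\text{Perelman}&1&-\frac N2\log\tau&\frac N{2\tau}&0&\frac1N&\frac{N-1}2e^{2f/N}&1-\frac1N&R
\end{array}
\]
In every row,
\begin{equation}\label{relations}
\begin{gathered}
\partial_t\omega=-2\lambda,\qquad \partial_tf_0=\beta^2,\qquad \tfrac{d\Lambda}{df}=2\mu\Lambda+2\lambda,\qquad\Lambda(f_0)=z\omega\beta^2,\\
R^*=R+\tfrac{n-1}2\partial_t\log\omega-\partial_t\log\beta+(1-z)\beta^2,
\end{gathered}
\end{equation}
and the approximate solution is $\hat G=\omega^{-1}(g+(\beta^2+R^*)dt^2)$. For a metric $G$ and a function $f$, define
\[
E=\Ric(G)+\Hess_Gf-\mu\,df\otimes df-\lambda G,\qquad S=\Delta_Gf-|df|_G^2+\Lambda(f).
\]
We shall solve $E=0$, $S=0$ with $f=f_0$. In the first three rows this gives the soliton equation. In the last row, the Ricci tensor of the warped product $G+e^{-2f/N}g_{\mathbb S^N}$ is $E+\frac1Ne^{-2f/N}S\,g_{\mathbb S^N}$, and $e^{-2f_0/N}=\tau$.

We work on $X=\m\times[0,T]$, with boundary components $\Sigma_0$ and $\Sigma_T$. The exception is the shrinking case with $a=0$, which we call the \emph{conical case}. There $X=\m\times[0,T)$, and everything concerning $\Sigma_T$ is to be omitted.

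Define a coordinate $s$ by $ds=\beta\,dt$. The index $0$ refers to $\partial_s$, the indices $i,j,l$ to $\m$, and $a,\dots,e$ to both. The operators $\partial_s$ and $\partial_t=\beta\partial_s$ act on components in the coordinates $(x,s)$. The functions
\[
\sqrt N/\beta,\qquad \sqrt N/(\omega\beta),\qquad N(1-z)/\omega,\qquad \sqrt N\,\partial_s\log\omega,\qquad\sqrt N\,\partial_s\log\beta
\]
are independent of $N$ and smooth on $[0,T]$, even in the conical case. Our unknown is $U=(k,\vph)$, where
\[
G=\omega^{-1}\gamma,\qquad\gamma=\gamma_0+k,\qquad\gamma_0=g(t)+ds^2,\qquad f=f_0+\vph/\omega .
\]
Unlabelled norms are taken with respect to $\gamma_0$, and $\nabla,\Delta$ refer to $g(t)$.

Let $D$ be the torsion-free connection whose only nonzero Christoffel symbols are those of $g(t)$ and $\Gamma^0_{00}=\partial_s\log\beta$. Then $D^2f_0=0$. Put
\[
\xi=\tr_G(\nabla^G-D),\qquad Z=z\omega\,\partial_t,\qquad W=\xi+\nabla^Gf-Z .
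\]
The \emph{reduced system} is $\cf(U)=(\cf_1,\cf_2)=0$, where
\begin{equation}\label{reduced}
\begin{aligned}
\cf_1&=\lie_WG-2E=-2\Ric(G)+\lie_\xi G-\lie_ZG+2\lambda G+2\mu\,df\otimes df,\\
\cf_2&=S+W(f)=\tr_GD^2f-Z(f)+\Lambda(f).
\end{aligned}
\end{equation}

It is convenient to use also the connection $\cd$ given by $\cd_i=\nabla_i$, $\cd\,ds=0$, and $\cd_su_i=\partial_su_i+\beta^{-1}R_i^ju_j$ for one-forms on $\m$. It preserves $g$ and the splitting of $TX$. Therefore
\[
P=\Delta+\cd_s^2-\beta\cd_s
\]
acts separately on $k_{ij}$, $k_{0i}$, $k_{00}$ and $\vph$, and commutes with traces.

Call an $N$-dependent tensor $c$ \emph{admissible} if $|\nabla^j\partial_t^lc|\le C_{j,l}(t+\frac1N)^{-j/2-l}$ for all $j,l\ge0$. Examples are $\Rm$, $\kappa\nabla\Rm$, $\kappa^2\nabla^2\Rm$ and fixed smooth functions of $t$. The letter $c$ will denote any admissible tensor. We write $c(U)$ for a contraction of admissible tensors with a function of $U$ that is smooth near $0$, uniformly in $N$.

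\begin{prop}\label{structure}
We have $\cf(U)=PU+(\beta^{-2}\partial_t^2g,0)+\kappa^2c+\mathcal RU+\cn(U)$, where
\begin{align*}
\mathcal RU&=c*U+\kappa\,c*\cd U+\kappa^2c*\partial_tU,\\
\cn(U)&=c(U)*\big(U*\cd^2U+\cd U*\cd U+U*\cd U+U*U\big).
\end{align*}
\end{prop}

\begin{proof}
Let $\bar R^e{}_{bcd}\partial_e=R^D(\partial_b,\partial_c)\partial_d$. The usual DeTurck computation, made in coordinates in which the symbols of $D$ vanish at a point, gives
\[
(-2\Ric(G)+\lie_\xi G)_{ab}=G^{cd}D_cD_dG_{ab}-G^{cd}\big(G_{ae}\bar R^e{}_{bcd}+G_{be}\bar R^e{}_{acd}\big)+G^{-1}*G^{-1}*DG*DG .
\]
The right side is homogeneous of degree zero in $G$. We may thus replace $G$ by $\gamma$ if we replace $D$ by $D-d\log\omega$. Here $d\log\omega=\kappa c$ and $Dd\log\omega=\kappa^2c$. Next,
\[
D\gamma_0=ds\otimes\big(\beta^{-1}\partial_tg-2(\partial_s\log\beta)ds^2\big)=\kappa c .
\]
Hence $D^2\gamma_0$ is admissible and $\gamma_0^{cd}D_cD_d\gamma_0=\beta^{-2}\partial_t^2g+\kappa^2c$.

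The curvature $\bar R$ consists of $\Rm(g)$ and $\bar R^l{}_{0ij}=\partial_s\Gamma^l_{ij}$, so it is admissible. The contracted Bianchi identity gives $g^{ij}\partial_t\Gamma^l_{ij}=0$. At $\gamma=\gamma_0$ the curvature term is therefore exactly $-2\Ric(g)$. Furthermore,
\[
-\lie_ZG+2\lambda G=-z\,\partial_t\gamma+\frac{2\lambda(1-z)}\omega\gamma-\frac{2\partial_s(z\omega\beta)}\omega\,ds\odot\gamma(\partial_s,\cdot),
\]
where $\odot$ is the symmetrised product. The term $-z\partial_tg$ cancels $-2\Ric(g)$ up to $\kappa^2c$. For the three solitons $\omega\beta$ is constant, so the last coefficient is $2\partial_tz=\kappa^2c$. In Perelman's case it is $z/\tau$, and its contribution at $U=0$ cancels, up to $\kappa^2c$, against the first term of
\[
2\mu\,df\otimes df=\tfrac1\tau ds^2+\tfrac{4\beta}N\,ds\odot d\vph+\tfrac2N\,d\vph\otimes d\vph .
\]
Since $D-\cd=\kappa c$ and $\beta\cd_s-\partial_t=c$, expanding in $U$ proves the claim for $\cf_1$.

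Finally, $D^2f_0=0$ and $Z(f_0)=\Lambda(f_0)$ give
\[
\cf_2=\omega\gamma^{ab}D_aD_b(\vph/\omega)-z\partial_t\vph-2\lambda z\vph/\omega+\Lambda(f_0+\vph/\omega)-\Lambda(f_0).
\]
The undifferentiated terms add up to $2\lambda(1-z)\vph/\omega=\kappa^2c\,\vph$ for the solitons, and to $\frac{N-1}{2\tau}(e^{2\vph/N}-1)$ in Perelman's case. Both have the required form.
\end{proof}

We turn to the boundary conditions. Put $v=\half\tr_{\gamma_0}k-\vph/\omega(0)$. Let $\nu$ be the $G$-unit outward normal of $\Sigma_T$, and let $\II(Y,Y')=G(\nabla^G_Y\nu,Y')$. We impose
\begin{align}
&k_{ij}=0,\qquad v=0,\qquad W=0&&\text{on }\Sigma_0,\label{B0}\\
&\vph=0,\qquad k_{0i}=0,\qquad G(W,\partial_s)=0,\qquad\II=\frac{\nu(f)-\omega^{1/2}\beta}{n-1}\,G|_{T\Sigma_T}&&\text{on }\Sigma_T.\label{BT}
\end{align}
The components of $G(W,\cdot)$ are
\begin{equation}\label{W}
W_a=\gamma^{cd}\big(D_c\gamma_{da}-\half D_a\gamma_{cd}\big)+\tfrac{n-1}2\partial_a\log\omega+\partial_a(\vph/\omega)+\beta(\delta_{0a}-z\gamma_{0a}).
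\end{equation}
By \eqref{relations}, at $U=0$ this one-form is $\beta^{-1}R^*ds$. When $k_{0i}=0$ on $\Sigma_T$, the last condition of \eqref{BT} is equivalent to $I_{ij}=0$, where
\[
I_{ij}=\partial_s\gamma_{ij}-(\partial_s\log\omega)\gamma_{ij}-\tfrac2{n-1}\big(\beta(1-\gamma_{00}^{1/2})+\partial_s(\vph/\omega)\big)\gamma_{ij}.
\]
So the boundary conditions read $\cb(U)=0$, where
\[
\cb=\big(k_{ij},\,v,\,\beta^{-1}W_i,\,\beta^{-1}W_0\big)\text{ on }\Sigma_0,\qquad
\cb=\big(\vph,\,k_{0i},\,\beta^{-1}(2W_0+g^{ij}I_{ij}),\,\beta^{-1}I_{ij}\big)\text{ on }\Sigma_T .
\]
Expanding $W_a$ and $I_{ij}$ in $U$ gives the following, in which $\theta=\frac{n-2}{n-1}$.

\begin{prop}\label{bstructure}
The first two entries of $\cb$ on each boundary component are linear. The other two have the form
\[
BU+\kappa^2c+\kappa^2c*U+c(U)*(U*U+\kappa\,U*\cd U),
\]
where $BU$ is given on $\Sigma_0$ by
\[
(\beta^{-1}\cd_s-1)k_{0i}+\beta^{-1}(\nabla^jk_{ij}-\nabla_iv),\qquad
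(\beta^{-1}\cd_s-1)k_{00}+\beta^{-1}(\nabla^ik_{0i}-\partial_sv),
\]
and on $\Sigma_T$ by
\[
(\beta^{-1}\cd_s-\theta)k_{00}+2\beta^{-1}\Big(\nabla^ik_{0i}-\frac{\partial_s\vph}{(n-1)\omega}\Big),\qquad
\beta^{-1}\cd_sk_{ij}+\Big(k_{00}-\frac{2\partial_s\vph}{\omega\beta}\Big)\frac{g_{ij}}{n-1}.
\]
\end{prop}

From now on $B$ also includes the linear entries of $\cb$. It is triangular: on $\Sigma_0$ in the order $k_{ij},v,k_{0i},k_{00}$, and on $\Sigma_T$ in the order $\vph,k_{0i},k_{00},k_{ij}$.

\section{Recovering the soliton equation}\label{gauge}

Fix a smooth proper function $r\ge1$ on $\m$ with $|\nabla r|+|\nabla^2r|\le r$ for every $g(t)$. To obtain one, add a large constant to an exhaustion function with bounded gradient and Hessian for $g(T)$, which exists since the curvature is bounded \cite{Shi2}. By \eqref{H} these derivatives are bounded for all $g(t)$. Put
\[
\vartheta=1-\tfrac1{2n}\in(\theta,1),\qquad\Theta=r\,e^{\vartheta f_0}.
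\]
The function $\Theta$ is proper on $X$, also in the conical case.

\begin{prop}\label{Wzero}
Suppose that $U\in C^2(X)$ is smooth in the interior, that $\cf(U)=0$ and $\cb(U)=0$, and that $|U|+\kappa|\cd U|\le C\kappa^2$. If $N$ is large, then $W=0$. Consequently $E=0$ and $S=0$.
\end{prop}

\begin{proof}
In this paragraph all operators refer to $G$, and $\Delta_f=\Delta-\nabla_{\nabla f}$. For a symmetric tensor $h$, write $\delta h=\operatorname{div}h-\half d\,\tr h-h(\nabla f,\cdot)$. The Bianchi and Ricci identities, together with $\frac{d\Lambda}{df}=2\mu\Lambda+2\lambda$, give
\[
\delta E=\half dS-\mu S\,df,\qquad \delta(\lie_WG)=\Delta_fW+(\Ric+\Hess f)(W)-d(W(f)).
\]
By \eqref{reduced}, $2E=\lie_WG$ and $S=-W(f)$. Hence
\[
\Delta_fW+(\Ric+\Hess f)(W)=2\mu W(f)\,df .
\]
Now substitute $\Ric+\Hess f=\half\lie_WG+\mu\,df\otimes df+\lambda G$ and take the inner product with $W$. For $u=|W|_G^2$ we have $(\lie_WG)(W,W)=W(u)$, so
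\[
\Delta_fu+W(u)+2\lambda u=2|\nabla W|^2+2\mu W(f)^2\ge0 .
\]
By the definition of $W$, this says that
\[
\mathcal Hu:=\tr_GD^2u-Z(u)+2\lambda u\ge0 .
\]

On the other hand, $D^2f_0=0$, $df_0=\beta\,ds$ and $\omega^{-1}\le C\kappa\beta$. Therefore
\[
\frac{\mathcal H\Theta}{\omega\Theta}=\vartheta(\vartheta\gamma^{00}-z)\beta^2+O(\beta)<0 .
\]
By \eqref{W}, $u\le C\omega\beta^2$, which in the conical case is $Cf_0$. So $u/\Theta\to0$ at infinity. If $u\not\equiv0$, then $u/\Theta$ attains a positive maximum at a point $p$. The two inequalities for $\mathcal H$ show that $p$ is not interior, and \eqref{B0} shows that $p\notin\Sigma_0$. Thus $p\in\Sigma_T$.

On $\Sigma_T$ the function $f$ is constant, and $\II=\zeta G$ with $(n-1)\zeta-\nu(f)$ constant. For a tangent vector $Y$, the Codazzi equation gives
\[
E(\nu,Y)=(1-n)Y(\zeta)+Y(\nu(f))=0 .
\]
Hence $(\lie_WG)(\nu,Y)=0$. Since $k_{0i}=0$, the normal $\nu$ is a multiple of $\partial_s$, so $W$ is tangent to $\Sigma_T$. It follows that
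\[
\nu(u)=2G(\nabla^G_\nu W,W)=-2G(\nabla^G_WW,\nu)=2\II(W,W)\le C\kappa u .
\]
But at $p$ we have $\nu(u)\ge u\,\nu(\log\Theta)\ge C^{-1}\kappa^{-1}u$. This is a contradiction for large $N$.
\end{proof}

\section{The linear problem}\label{linear}

Choose $L\ge1$, independent of $N$, such that $\ep=L/N$ satisfies $\beta^{-2}\le\ep/20$. Let $A$ be a large constant, to be fixed in Section \ref{construct}. \emph{The constants in this section are independent of $A$, provided that $N$ is large depending on $A$.} In particular we assume $A\le1/\ep$. Define
\[
\rho^{-2}=A+\frac1{t+\ep}+\frac1{T-t+\ep},\qquad m=A+\frac\ep{(t+\ep)^2}+\frac\ep{(T-t+\ep)^2},\qquad w=\exp\int_0^tm,
\]
omitting the terms containing $T$ in the conical case. Then
\begin{equation}\label{weights}
A\le m\le\rho^{-2}\le\frac3\ep,\qquad\rho^{-2}\le\frac{2m}{\sqrt\ep},\qquad|\partial_tm|\le\frac{2m}\ep,\qquad1\le w\le e^{AT+2}.
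\end{equation}

Given $p=(x_0,t_0)\in X$, write $\rho=\rho(t_0)$ and pull everything back to the ball of radius $\rho$ in $T_{x_0}\m$ by the exponential map of $g(t_0)$. For large $A$ this map is a local diffeomorphism. After rescaling by $\rho$, \eqref{H} bounds all derivatives of the pulled-back metric. In these coordinates let
\[
d=|x-x'|+\min\{|s-s'|,\,|t-t'|^{1/2}\},\qquad\Omega_p=\{d(\cdot,p)<\rho/8\}.
\]
On $\Omega_p$ the functions $\rho$, $m$ and $w$ vary by bounded factors. Fix $\alpha\in(0,1)$, and let $[\,\cdot\,]_\alpha$ be the H\"older seminorm on $\Omega_p$ with respect to $d$. Put
\[
|u|_{0,p}=\sup_{\Omega_p}|u|+\rho^\alpha[u]_\alpha,\qquad
|u|_{2,p}=|u|_{0,p}+\rho|\cd u|_{0,p}+\rho^2|\cd^2u|_{0,p}+\rho^2|\partial_tu|_{0,p}.
\]
An admissible tensor has $|c|_{2,p}\le C$. The Banach spaces $\cx$ and $\cy$ are defined by the norms
\[
\|u\|_\cx=\sup_p\frac{|u|_{2,p}}{w(p)},\qquad\|F\|_\cy=\sup_p\frac{|F|_{0,p}}{m(p)w(p)}.
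\]
For boundary data $h$, let $\|h\|_\cz$ be the supremum of the local norms of $h/w$ at scale $\kappa$. We use $C^{2,\alpha}$ for Dirichlet conditions and $C^{1,\alpha}$ for first-order conditions.

In the next two lemmas, $u$ is a tensor on $\m$ depending on $s$. The first lemma rests on the familiar fact that a drift Laplacian becomes a heat operator along a self-similar flow; compare \cite{Der}.

\begin{lemma}\label{schauder}
Suppose that $u$ is locally $C^{2,\alpha}$ and $Pu=F$. Suppose that on each boundary component either $u=h$, or $(\beta^{-1}\cd_s-\theta')u=h$ for a constant $\theta'\in[0,1]$. Then
\[
\|u\|_\cx\le C\big(\sup|u|/w+\|F\|_\cy+\|h\|_\cz\big).
\]
\end{lemma}

\begin{proof}
Within time $2\ep$ of the boundary, $\rho$ and $\beta^{-1}$ are both comparable to $\kappa$. There $|\cdot|_{2,p}$ is equivalent to the ordinary $C^{2,\alpha}$ norm in $(x,s)$ at scale $\kappa$. After rescaling by $\kappa$, the equation and the boundary conditions have bounded coefficients and diagonal principal part. The interior, Dirichlet and oblique Schauder estimates \cite[Chapter 6]{GT} therefore apply. Since $\rho^2m\le1$, the source term is controlled by $w\|F\|_\cy$.

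If $t_0$ is further than $\ep$ from the boundary, define
\begin{equation}\label{lift}
\tilde u(x,y,t')=u(x,s(t')+y)\qquad\text{for }|x|,|y|<\rho/4,\quad t_0-\rho^2/16<t'\le t_0 .
\end{equation}
The points involved lie in $X$, because $\beta^{-2}\le\ep/20$. Under this substitution $\partial_s$ becomes $\partial_y$, and $\partial_t$ becomes $q\,\partial_{t'}$, where $q=\beta(s(t')+y)/\beta(s(t'))$. We have $q=1+O(\kappa)$, with all derivatives bounded. Indeed, in the shrinking case $\beta$ is an exponential function of $s$, and in the other cases $\kappa\beta$ is a fixed smooth positive function on $[0,T]$.

Thus $P$ becomes $\Delta+\partial_y^2-q\,\partial_{t'}$ plus lower-order terms, and its coefficients are uniformly controlled at scale $\rho$. For fixed $y$, the map $t'\mapsto t$ has derivative $1/q$. So H\"older bounds for $d$ imply parabolic H\"older bounds on the cylinders \eqref{lift}. Conversely, parabolic bounds on the half-size cylinders with all centres imply bounds for $d$: compare two points by varying $y$ or by varying $t'$, according to which term realises the minimum in $d$. The interior parabolic Schauder estimate \cite[Chapter IV]{Lie} now finishes the proof.
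\end{proof}

\begin{lemma}\label{scalar}
Each of the following problems has a unique bounded solution.
\begin{enumerate}
\item[(a)] $Pu=F$, with $u=0$ on $\Sigma_T$, and with either $u=h$ or $(\beta^{-1}\cd_s-1)u=h$ on $\Sigma_0$. The solution satisfies $\|u\|_\cx\le C(\|F\|_\cy+\|h\|_\cz)$.
\item[(b)] $Pu=0$, with $u=0$ on $\Sigma_0$, and with either $u=h$ or $(\beta^{-1}\cd_s-\theta')u=h$ on $\Sigma_T$, where $\theta'\in\{0,\theta\}$. The solution satisfies $\|u\|_\cx\le C\|h\|_\cz$. Moreover, $|u|_{2,p}\le Ce^{AT-N/C}\|h\|_\cz$ for $p\in\Sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cd$ is a metric connection, $P|u|\ge-|Pu|$ wherever $u\neq0$. A first-order boundary condition gives $\big|(\beta^{-1}\partial_s-\theta')|u|\big|\le|h|$, with $\theta'=1$ in (a). We may thus compare $|u|$ with positive scalar supersolutions. By \eqref{weights},
\[
\frac{Pw}w=\beta^{-2}(m^2+\partial_tm)+\beta^{-1}\partial_t(\beta^{-1})\,m-m\le-\frac m2,\qquad
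0\le\beta^{-1}\partial_sw\le\frac3{20}w .
\]
The function $w_1=e^{\vartheta f_0}$ satisfies $\beta^{-1}\partial_sw_1=\vartheta w_1$ and
\[
Pw_1=\big(\vartheta(\vartheta-1)\beta^2+\vartheta\partial_s\beta\big)w_1<0 .
\]
Likewise $P\Theta<0$. Because $\theta<\vartheta<1$, both $w_1$ and $\Theta$ are strict supersolutions of all the boundary conditions in (a) and (b). The function $w$ is a strict supersolution of those in (a).

Add a small multiple of $\Theta$ to the barrier to deal with infinity, and apply the maximum principle to the quotient of $|u|$ by the barrier. This gives uniqueness, and the bounds
\[
|u|\le C(\|F\|_\cy+\|h\|_\cz)\,w\quad\text{in (a)},\qquad
|u|\le C\|h\|_\cz\,w(T)\,\frac{w_1}{w_1(T)}\quad\text{in (b)}.
\]
Since $\vartheta\beta^2\ge m$, we have $w(T)w_1/w_1(T)\le w$. Also $w_1/w_1(T)\le e^{-N/C}$ for $t\le T/2$. The stated estimates follow from Lemma \ref{schauder} and its local form near $\Sigma_0$.

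For existence, cut off the data and solve on an exhaustion of $X$ by compact product domains, with zero Dirichlet data on the artificial part of the boundary. The strict supersolutions give uniqueness of weak solutions, so the Fredholm alternative gives existence. These solutions obey the same pointwise bounds. By local Schauder estimates, a subsequence converges to a solution on $X$.
\end{proof}

\begin{prop}\label{inverse}
The operator $(P,B):\cx\to\cy\times\cz$ has a linear right inverse of norm at most $C$.
\end{prop}

\begin{proof}
The quantities $k_{ij},v,k_{0i},k_{00}$ determine $U$, and $P$ acts on each of them separately. Solve for them in this order by Lemma \ref{scalar}(a). At each stage, the other terms in the boundary condition have already been found, and their $\cz$ norms are bounded by the $\cx$ norms of the previous stages. We obtain $U_1$ with the prescribed $PU_1$ and the prescribed $BU_1$ on $\Sigma_0$. In the conical case this completes the proof.

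Otherwise, solve for $\vph,k_{0i},k_{00},k_{ij}$, in this order, by Lemma \ref{scalar}(b). This gives $U_2$ with $PU_2=0$ such that $B(U_1+U_2)$ has the prescribed value on $\Sigma_T$. The only remaining error is $BU_2$ on $\Sigma_0$. Its norm is at most $Ce^{AT-N/C}$ times that of the data, so a Neumann series removes it.
\end{proof}

\section{Construction of the exact solitons}\label{construct}

\begin{prop}\label{exact}
Assume \eqref{H}. For large $N$ there is a smooth metric $G_N$ on $\m\times(C/N^2,T)$ such that $(G_N,f_0)$ solves $E=0$, $S=0$, and $|G_N-\hat G|_{\hat G}\le C/N$. For every compact $J\subset(0,T)$ and every $l$, the tensor $N(G_N-\hat G)$ is bounded in $C^l(\m\times J)$ with respect to $g+dt^2$, independently of $N$.
\end{prop}

\begin{proof}
\emph{Step 1: the reduced problem.} Write
\[
\mathcal G(U)=(\cf(U),\cb(U))=\mathcal G(0)+\mathbf LU+\mathbf N(U),
\]
where $\mathbf L$ is the linear part. Since $\kappa\le C\rho$, Proposition \ref{structure} gives $|\mathcal RU|_{0,p}\le C|U|_{2,p}$. As $m\ge A$, it follows that $\|\mathcal RU\|_\cy\le CA^{-1}\|U\|_\cx$. Together with Proposition \ref{bstructure}, this shows that $\mathbf L-(P,B)$ has norm at most $C(A^{-1}+\kappa^2)$. We now fix $A$ so large that $\mathbf L$ has a right inverse $\mathbf L^{-1}$, bounded independently of $N$. From here on constants may depend on $A$, so $w$ is comparable to $1$.

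For small $U,U'$, the form of $\cn$ gives
\[
|\cn(U)-\cn(U')|_{0,p}\le C\rho^{-2}(\|U\|_\cx+\|U'\|_\cx)\|U-U'\|_\cx .
\]
The nonlinear boundary terms obey the same bound without the factor $\rho^{-2}$. Since $\rho^{-2}\le C\sqrt N\,m$, we obtain
\begin{equation}\label{nonlinear}
\|\mathbf N(U)-\mathbf N(U')\|_{\cy\times\cz}\le C\sqrt N\,(\|U\|_\cx+\|U'\|_\cx)\|U-U'\|_\cx .
\end{equation}

The source term $\beta^{-2}\partial_t^2g$ may be as large as $\kappa^2(t+\frac1N)^{-1}$, so we first remove it by means of
\[
U_0=(t\beta^{-2}\partial_t^2g,\,0).
\]
The tensor $NU_0$ is admissible, so $\|U_0\|_\cx\le C/N$. Differentiating $(\partial_t-\Delta)\Ric=\Rm*\Ric$ in time gives
\[
(\partial_t-\Delta)\partial_t^2g=\Rm*\nabla^2\Rm+\nabla\Rm*\nabla\Rm+\Rm*\Rm*\Rm ,
\]
and $t$ times the right side is admissible. Therefore
\[
PU_0+(\beta^{-2}\partial_t^2g,0)=\kappa^2c+\partial_s^2U_0=\kappa^2c+\kappa^4(t+\tfrac1N)^{-2}c .
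\]
Since $\kappa^2(t+\frac1N)^{-2}\le Cm$, this has $\cy$ norm at most $C/N$. By Propositions \ref{structure} and \ref{bstructure}, we conclude that $\|\mathcal G(0)+\mathbf LU_0\|_{\cy\times\cz}\le C/N$. Now \eqref{nonlinear} shows that
\[
V\mapsto-\mathbf L^{-1}\big[\mathcal G(0)+\mathbf LU_0+\mathbf N(U_0+V)\big]
\]
maps a ball of radius $C/N$ in $\cx$ to itself, with Lipschitz constant $O(N^{-1/2})$. Its fixed point gives $U=U_0+V$ with $\mathcal G(U)=0$ and $\|U\|_\cx\le C/N$. By elliptic regularity $U$ is smooth in the interior. Proposition \ref{Wzero} then gives $W=0$, $E=0$ and $S=0$.

\emph{Step 2: interior estimates.} In this step, $O(\kappa^j)$ denotes a bound for all derivatives in $(x,t)$ on $\m\times J$, for any compact $J\subset(0,T)$. Near $J$ the scale $\rho$ is bounded below, and admissible tensors have bounded derivatives. The lift $\tilde U$ of \eqref{lift} solves a quasilinear parabolic system with scalar principal part $\gamma^{ab}\partial_a\partial_b-zq\,\partial_{t'}$. The coefficients of this system are uniformly smooth, its inhomogeneous term is $O(\kappa^2)$, and the parabolic $C^{2,\alpha}$ norm of $\tilde U$ is at most $C\kappa^2$. Repeated Schauder estimates give the same bound for all derivatives of $\tilde U$. Setting $y=0$ gives $U=O(\kappa^2)$, and hence $\partial_sU=O(\kappa^3)$.

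We now use $W=0$ in \eqref{W}. The tangential components give $z\beta k_{0i}=O(\kappa^2)$, so $k_{0i}=O(\kappa^3)$. In the component $W_0$, the terms linear in $U$ other than $z\beta k_{00}$ involve only $\nabla^ik_{0i}$, $\partial_sU$ and $\kappa\,c*U$. The quadratic terms are $O(\kappa^4)$. Therefore $z\beta k_{00}=\beta^{-1}R^*+O(\kappa^3)$. In the coordinates $(x,t)$ we have found
\[
\omega G_{ij}=g_{ij}+O(\kappa^2),\qquad\omega G_{ti}=\beta k_{0i}=O(\kappa^2),\qquad\omega G_{tt}=\beta^2+R^*+O(\kappa^2).
\]
That is, $G-\hat G=O(\kappa^2)$.

\emph{Step 3: restoring the potential.} Define $t^*(x,t)$ by $f_0(t^*)=f(x,t)$. Let $s^*=s(t^*)$ and $\Psi(x,t)=(x,t^*)$. From $|U|+\kappa|\cd U|\le C\kappa^2$ and $\omega^{-1}\le C\kappa\beta$ we get, on all of $X$,
\[
|f-f_0|\le C\kappa^3\beta,\qquad|df-\beta\,ds|\le C\kappa^2\beta .
\]
It follows that $|s^*-s|\le C\kappa^3$ and $|t^*-t|\le C\kappa^4$. The values of $\beta$ at $t$ and $t^*$ agree up to a factor $1+O(\kappa^4)$, as do those of $\omega$. Hence $|ds^*-ds|\le C\kappa^2$.

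So $\Psi$ is a diffeomorphism onto its image. It fixes $\Sigma_T$, and in the conical case it moves $s$ by a bounded amount, so the image contains $\m\times(C\kappa^4,T)$. There we put $G_N=\Psi_*G$, whose potential is $f\circ\Psi^{-1}=f_0$. The map $\Psi$ distorts $\omega^{-1}\gamma_0$ by a relative error of at most $C\kappa^2$. Both $G$ and $\hat G$ agree with $\omega^{-1}\gamma_0$ up to such an error, which proves the global estimate.

On $\m\times J$, Step 2 gives $t^*-t=O(\kappa^4)$ with all derivatives. The components of $G$ in the coordinates $(x,t)$ are $O(\kappa^{-2})$, so $G_N-G=O(\kappa^2)$. This proves the local estimate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{others}]
Let $n\ge2$, and write the flow in forward time $t\in(0,T)$. By Shi's existence theorem and derivative estimates \cite{Shi1}, it extends past $T$, for a time and with a curvature bound depending only on $n$ and $K$. It also satisfies $|\nabla^j\Rm|\le K_jt^{-j/2}$.

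Consider the shifted flow $g(t+\frac2N)$ for $t\in[-\frac1N,T]$, leaving the functions $\omega,f_0,\beta,z$ unshifted. With time measured from $-\frac1N$, it satisfies \eqref{H}. The constants in Proposition \ref{exact} are uniform under this small lengthening of the interval. Since $C/N^2<1/N$, we obtain an exact solution on all of $\m\times(0,T)$.

It remains to compare the metrics $\hat G$ built from the two flows. Their relative difference is at most $C/N$ everywhere, because $|\partial_tg|$ and $|R|$ are bounded and $\beta^{-2}\le C/N$. On $\m\times J$ their difference is $O(\frac1N)$ in every $C^l$, by Shi's estimates. This proves (i) and (ii) in all four cases.

In Theorem \ref{main} with $n=1$, the metric $g$ is independent of time. We take the flat cone $\hat g_N=d\varrho^2+\varrho^2g/2N$ with $\varrho^2=2N/\tau+2$. Then $N/2\tau=\varrho^2/4-\half$, so \eqref{soliton} holds. Properties (i) and (ii) follow from
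\[
\hat g_N=\big(1+\tfrac\tau N\big)\frac g\tau+\big(1+\tfrac\tau N\big)^{-1}\frac N{2\tau^3}\,d\tau^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{singular}]
Suppose $b<\infty$. Let $\tau_0=\half(a+b)$ and take $c_j\uparrow1$. The reverse Ricci flows
\[
g_j(\tau)=c_j^{-1}g\big(\tau_0+c_j(\tau-\tau_0)\big)
\]
have bounded curvature on $(a,b)$, and converge to $g$ smoothly locally. The difference between the tensors \eqref{ghat} built from $g_j$ and from $g$ is independent of $N$, and tends to zero smoothly locally. Apply Theorem \ref{main} to $g_j$, letting $j=j(N)\to\infty$ sufficiently slowly. For $b=\infty$, apply this result on bounded intervals and diagonalise again.
\end{proof}

\section{Sharpness of the rate}\label{rate}

In this section $f=N/2\tau$, $E(G)=\Ric(G)+\Hess_Gf-\half G$, and primes denote $\partial_\tau$.

\begin{proof}[Proof of Theorem \ref{sharp}]
In local coordinates write $G=\frac N{2\tau^3}d\tau^2+\mathring G$, with $\mathring G$ bounded and $\mathring G_{ij}$ uniformly positive. The functions $G^{ij}$, $NG^{\tau i}$ and $NG^{\tau\tau}$ depend smoothly on $(\frac1N,\tau,\mathring G)$, up to and including $\frac1N=0$. Hence the Christoffel symbols depend smoothly on $\frac1N$, $\tau$ and the $1$-jet of $\mathring G$. So do the $N\Gamma^\tau_{ab}$, apart from a summand $-\frac{3N}{2\tau}$ in $N\Gamma^\tau_{\tau\tau}$. The terms of order $N$ in $E_{\tau\tau}$ cancel. Thus $E(G)$ is a smooth function of $\frac1N$, $\tau$ and the $2$-jet of $\mathring G$. The hypothesis therefore implies that $NE(\hat g)\to0$ on $O\times I$.

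We compute this limit. Put $Y=\Ric(g)-g/2\tau$, $\eta=\tr_gY$ and $u^2=\hat g_{\tau\tau}$, so that $\tau u^2=\frac N{2\tau^2}+\eta$. The time-slices have unit normal $\nu=u^{-1}\partial_\tau$, second fundamental form $\II=Y/\tau u$ and mean curvature $H=\eta/u$. In particular $H-\nu(f)=\tau u$. The standard formulae for a foliated metric read
\begin{align*}
E_{ij}&=Y_{ij}-u^{-1}\II_{ij}'+2\tau g^{kl}\II_{ik}\II_{jl}-(H-\nu(f))\II_{ij}-u^{-1}\nabla_i\nabla_ju,\\
E_{\tau\tau}&=-u(H-\nu(f))'-|Y|^2-\tau u\Delta u-\half u^2 .
\end{align*}
The evolution equation for $R$ is equivalent to
\begin{equation}\label{eta}
\eta'+\Delta\eta+2|Y|^2+2\eta/\tau=0 .
\end{equation}
Substituting, and using \eqref{eta} in the second formula, we find
\[
E_{ij}=-\frac{2\tau^2}N\Big(Y'+\frac Y{2\tau}-2Y^2+\frac12\nabla^2R\Big)_{ij}+O(N^{-2}),\qquad
E_{\tau\tau}=\frac{|\nabla R|^2}{4\tau u^2}.
\]
So $NE(\hat g)\to0$ forces $\nabla R=0$ and $Y'+Y/2\tau=2Y^2$.

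Since $g'=2Y+g/\tau$, the endomorphism $g^{-1}Y$ then satisfies $(g^{-1}Y)'=-\frac3{2\tau}g^{-1}Y$. At each point of $O$, therefore, $\eta$ is a constant multiple of $\tau^{-3/2}$ and $|Y|^2$ is a constant multiple of $\tau^{-3}$. But \eqref{eta} now reads $2|Y|^2=-\eta/2\tau$, whose right side is a multiple of $\tau^{-5/2}$. Hence $Y=0$.

Finally, when $Y=0$ the metric $g/\tau$ is independent of $\tau$ and has Einstein constant $\half$. Then $\hat g=g/\tau+d\varrho^2$ and $f=\varrho^2/4$, where $\varrho^2=2N/\tau$. So $\hat g$ solves \eqref{soliton}, as was noted in \cite{CT1}.
\end{proof}

The first paragraph of this proof also shows that Theorem \ref{main}(ii) implies $E(\hat g)=O(\frac1N)$ locally. For complete flows we thus recover the main theorem of \cite{CT1}.

\end{document}
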